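# Second-Order Optimal Non-Adaptive 20 Questions Search for Multiple Targets in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-adaptive search for $k$ targets in a $d$-dimensional cube using $n$ noisy yes/no queries. The known procedure that attains the second-order resolution benchmark of Zhou, Bai and Hero examines exponentially many candidates. We prove that the same first- and second-order terms are attained in time polynomial in $n$, for every fixed $k$ and $d$ and for query-dependent noise. When the noise is query-independent, no non-adaptive procedure of any complexity has a better second-order term. The result follows from a coding theorem for permutation-invariant multiple access channels: users who share one codebook can attain the sum-rate normal approximation with a polynomial-time joint decoder. The proof uses a recursion of staggered linear hashes that passes the fluctuation of the information density from one level to the next almost without loss.

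**Index Terms.** Second-order asymptotics, decoding complexity, query-dependent noise, unsourced random access, group testing.

## I. Introduction

In Rényi's noisy version of the game of 20 questions [2], a player locates a hidden point from unreliable answers to membership queries. When the queries are fixed in advance, the noiseless answers form a codeword, and the search becomes a channel coding problem. With several targets, the oracle reports the OR of several codewords taken from one codebook. Kaspi, Shayevitz and Javidi [3] studied the first-order behavior of this problem when the noise depends on the size of the query.

Zhou, Bai and Hero [1] obtained a second-order benchmark. Their procedure has resolution $\delta$ with

$$-dk\log\delta=nC(k)+\sqrt{nV(k,\varepsilon)}\,\Phi^{-1}(\varepsilon)+O(\log n).$$

Its decoder searches over $k$-tuples of cells, which takes exponential time. The first open problem in [1] asks whether the benchmark can be met at lower complexity.

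### A. Main Contributions

Theorem 1 answers this question: polynomial time suffices to attain both leading terms, for every fixed number of targets. Theorem 2 gives the corresponding result for every permutation-invariant discrete memoryless multiple access channel with interference.

The proof has three main parts. First, a hierarchical hash divides the random part of the information density almost equally among the stages of a decoder. The stages then succeed or fail together and need no separate safety margins. Second, a recursion enlarges the blocks while preserving this property. It keeps the $k$ users synchronized, so no user needs to know its place in a decoding order. Third, the posteriors needed by the decoder are approximated by polynomially many affine subspaces.

### B. Related Works

The normal approximation for point-to-point channels is due to Strassen [4]; see also [5]. Polyanskiy [6] introduced multiple access with a common codebook, and Yavas, Kostina and Effros [7] obtained second-order achievable rates for permutation-invariant channels. These results place no limit on decoding time.

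The closest efficient constructions that we know are polar codes [8] with large kernels. Guruswami, Riazanov and Ye [9] and Wang and Duursma [10] come within $n^{1/2+\alpha}$ bits of $nC$, for any fixed $\alpha>0$. Wang [11] treats several distinct encoders by rate splitting. Fast group testing decoders such as [12] use an order-optimal number of tests. Here we obtain the coefficient of $\sqrt n$, with identical encoders.

Several ingredients are borrowed. Recursive computation of successive posteriors comes from [8], and random kernels are used in [9], [10]. Staggering appears in the staircase codes of Hassani and Urbanke [13]. Sharing incremental redundancy through an outer code appears in [14]. We also use Gallager's input mapping [15], the leftover hash argument [16], and a preamble that selects a user's code, as in [17].

## II. Problem Formulation

### Notation

We write $[m]=\{1,\dots,m\}$ and $\log=\log_2$. The standard Gaussian cdf is $\Phi$. For a random variable, $\tilde Z=Z-\mathbb EZ$, and $\|Z\|_r$ is its $L^r$ norm. For a signed measure, $\|\cdot\|_1$ is the total variation norm.

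### A. Noisy 20 Questions for Multiple Targets

The targets are $\mathbf s_1,\dots,\mathbf s_k\in[0,1]^d$. Query $l$ is a set $\mathcal A_l$, and its noiseless answer is $1$ exactly when some target lies in $\mathcal A_l$. The answers pass independently through channels $Q_{|\mathcal A_l|}$ with a finite output alphabet, where $|\cdot|$ is Lebesgue measure.

**Definition 1.** An $(n,k,d,\delta,\varepsilon)$-procedure consists of $n$ queries and a decoder, drawn at random before any answer is seen. The decoder outputs at most $k$ points. For every configuration of targets, with probability at least $1-\varepsilon$, each target is within $L_\infty$ distance $\delta$ of an output point, and each output point is within $\delta$ of a target.

The procedure has *complexity* $n^c$ if it has a description of at most $n^c$ bits from which both decoding and membership in a query are computed in time $n^c$.

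For any given prior on the targets, the random choice can be fixed without increasing the error probability.

### B. Multiple Access with a Common Codebook

Let $W(y|x^1,\dots,x^k)$ be a channel with finite alphabets that is invariant under permutations of its inputs.

**Definition 2.** An $(n,\mathsf M,\varepsilon)$-code has one encoder $[\mathsf M]\to\mathcal X^n$, used by all $k$ users. For independent uniform messages, its decoder returns the set of messages with probability at least $1-\varepsilon$. Complexity is defined as above, with encoding in place of membership.

## III. Main Results and Discussions

### A. Preliminary Definitions

For inputs drawn i.i.d. from $P$, let $I$ and $V$ be the mean and variance of

$$\imath=\log\frac{W(Y|X^1,\dots,X^k)}{P_Y(Y)}.$$

Following [7], we say that $(P,W)$ has *interference* if $X^1,\dots,X^k$ are not conditionally independent given $Y$. No such condition is imposed when $k=1$.

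For search, take $P=\mathrm{Bern}(p)$ and $W(y|x^1,\dots,x^k)=Q_p(y|x^1\vee\dots\vee x^k)$, and write $I(p,k)$ and $V(p,k)$. If $I(p,k)>0$, interference holds. Indeed, for an output with $Q_p(y|1)>Q_p(y|0)$, the function $Q_p(y|x^1\vee x^2)$ does not factorize.

### B. Second-Order Asymptotics in Polynomial Time

**Theorem 1.** Fix $k,d\in\mathbb N$ and $\varepsilon,p\in(0,1)$. Suppose that $I(p,k)>0$ and that $a\mapsto Q_a$ is Lipschitz near $p$. There are a constant $c$ and $(n,k,d,\delta,\varepsilon)$-procedures of complexity $n^c$ with

$$-\log\delta\ge\frac{nI(p,k)+\sqrt{nV(p,k)}\,\Phi^{-1}(\varepsilon)-o(\sqrt n)}{dk}.$$

If $Q_a$ does not depend on $a$ and $p$ maximizes $I(p,k)$, then no procedure, whatever its complexity, improves this by more than $o(\sqrt n)$.

**Theorem 2.** Suppose that $I>0$ and that $(P,W)$ has interference. There is a constant $c=c(k,P,W)$ such that, for every $\varepsilon\in(0,1)$ and all large $n$, there are $(n,\mathsf M,\varepsilon)$-codes of complexity $n^c$ with

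$$k\log\mathsf M\ge nI+\sqrt{nV}\,\Phi^{-1}(\varepsilon)-o(\sqrt n).$$

Optimizing $p$ in Theorem 1 gives the two leading terms of [1, Theorem 3]. We do not use the converse in [1], and we claim optimality only for query-independent noise.

The results are asymptotic. The exponent $c$ is very large, no rate is obtained for the $o(\sqrt n)$ term, and the code descriptions come from a probabilistic argument.

### C. Specialization to the BSC

For a query-independent binary symmetric channel with crossover probability $\alpha\in(0,1/2)$, take $(1-p)^k=1/2$. The optimal resolution, with or without the restriction to polynomial time, satisfies

$$-dk\log\delta=n(1-h_{\rm b}(\alpha))+\sqrt{n\alpha(1-\alpha)}\,\log\tfrac{1-\alpha}{\alpha}\;\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

## IV. Streams and Linear Hashing

Sections IV–VI construct a distributed compression code. Section VII derives both theorems from it.

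### A. Preliminaries

Throughout, $n$ is large and

$$q=2^k,\qquad \lg=\log_q,\qquad \rho=\lceil(\log n)^{1/3}\rceil,\qquad \mu_*=\lceil\rho^3\log\rho\rceil .$$

A *symbol* is $k$ bits, one from each user. A quantity is *small* if it is eventually below every fixed power of $1/\rho$. It is *negligible* if it is eventually below every fixed power of $1/n$. Constants $C,c>0$ may change from line to line.

We use the following standard facts.

* **(F1)** If some coordinates of a random sequence are forecast from their past by any rule, the ratio of their forecast probability to the product of their true conditional probabilities has mean at most $1$.
* **(F2)** For independent centered $Z_j$ and $r\ge2$, $\|\sum Z_j\|_r\le C\sqrt r\,(\sum\|Z_j\|_r^2)^{1/2}$. Rosenthal's inequality gives $\|\sum Z_j\|_r\le Cr\,[\|\sum Z_j\|_2+(\sum\|Z_j\|_r^r)^{1/r}]$.
* **(F3)** $\ln\mathbb Ee^{\theta\tilde Z}\le\theta^2\,\mathbb E[Z^2e^{|\theta Z|}]$.

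Put $s=\lceil2\log n\rceil$. Round $P$ and $W$ to multiples of $2^{-s}$, preserving supports and symmetry. This changes $nI$, $V$ and the error probability by $o(1)$. Let $\varphi:\mathbb F_2^s\to\mathcal X$ map the uniform law to $P$, with intervals as preimages.

A *letter* is $(U^1,\dots,U^k,Y)$, where the $U^i$ are independent and uniform on $\mathbb F_2^s$ and user $i$ sends $\varphi(U^i)$. Thus $-\lg\Pr(U|Y)=s-\imath/k$. *Ballast* means independent uniform symbols about which the decoder observes nothing.

A *mixture* is a linear combination, with rational and possibly negative weights, of uniform laws on affine subspaces over $\mathbb F_2$. Gaussian elimination computes its linear images and conditions it on linear equations. The conditional law of a letter is a mixture with $O(s^k)$ terms. The law of $\rho^{2.9}$ letters is therefore a mixture with $n^{o(1)}$ terms.

### B. Streams and Codes

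A *stream* is $(Y;U_1,\dots,U_T)$. Here $Y$ is side information, and the *tick* $U_t=(U_t^1,\dots,U_t^k)$ contains one binary vector for each user. All our streams are symmetric in the users and have polynomial size, with $T\le n$. For $S\subseteq[k]$, put

$$L_t(S)=-\lg\Pr(U_t^S|U_{<t},Y),\qquad L_t=L_t([k]),\qquad D_t(S)=L_t(S)-\tfrac{|S|}kL_t .$$

We call $L_t$ the *load*. Let $D_t$ be the minimum of $D_t(S)$ over proper nonempty $S$, with $D_t=\infty$ if $k=1$.

By symmetry, $\mathbb EL_t(S)$ is a concave function of $|S|$, so $\mathbb ED_t(S)\ge0$. For a letter, $D(S)$ is bounded. Interference makes its mean strictly positive for proper nonempty $S$.

A *code* for a family of independent streams may recruit fresh letters and ballast. Each user computes a syndrome that is linear in its own data, using its own independent random matrices. All syndromes have the same length. The decoder knows the matrices, syndromes and side information, and must recover all the data.

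The *excess* is the length of one syndrome minus the conditional entropy of all the data, in base $q$. The length may be random, and exceeding a stated excess counts as a failure. By the chain rule, excesses add when data are conveyed in successive stages. Each stage can be analyzed on the assumption that earlier stages were decoded correctly.

### C. Two Hashing Lemmas

Given integers $a_t\ge0$, user $i$ computes $a_t$ bits $\langle g,U^i_{\le t}\rangle$ with independent uniform vectors $g$. These $a_t$ symbols form *window* $t$. The vectors $g$ are always part of the side information. Let $q^{-\Lambda}$ be the conditional probability of the observed hash.

A candidate string has *class* $\mathbf u\in\{0,\dots,T\}^k$ if, for each user $i$, its longest common prefix with the true string has $u_i$ ticks. A class is *diagonal* if all $u_i$ are equal. Let $Z_{\mathbf u}$ be the $\Pr(\cdot|Y)$-mass of the candidates of class $\mathbf u$ that have the correct hash. The posterior mass of the class is $q^\Lambda Z_{\mathbf u}$. Define

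$$F(\mathbf u)=-\lg\Pr(U^1_{\le u_1},\dots,U^k_{\le u_k}|Y)+\frac1k\sum_i\sum_{t>u_i}a_t,\qquad F(u)=F(u,\dots,u).$$

**Lemma 1.**

(a) $\mathbb E[Z_{\mathbf u}|U,Y]\le q^{-F(\mathbf u)}$ and $\mathbb Eq^{\Lambda-F(\mathbf u)}\le1$.

(b) With $S_t=\{i:u_i\ge t\}$,

$$F(\mathbf u)=\frac1k\sum_iF(u_i)+\sum_tD_t(S_t)-\Gamma_{\mathbf u},\qquad \mathbb Eq^{\Gamma_{\mathbf u}}\le1 .$$

(c) Let $\mathcal E$ be an event determined by $(U,Y)$ on which $D_t\ge-\Delta/(2k)$ for all $t$. Put $\eta=(T+1)^kq^{-\Delta/(4k)}$.

* If $L_t\le a_t-\Delta$ for all $t$ on $\mathcal E$, the expected posterior mass, on $\mathcal E$, of the false strings is at most $\eta$.
* If $L_t\ge a_t+\Delta$ for all $t$ on $\mathcal E$, the same bound holds for the classes other than $\mathbf 0$. Moreover, $\mathbb E\Lambda\ge\Pr(\mathcal E)\sum a_t-2\Pr(\mathcal E^c)-2\eta$.

Let $\pi_v^i$ denote the posterior probability of the true $U^i_{\le v}$. Put $\Psi(x)=x^22^{|x|/4}$ and $\Pi(\pi)=\pi^2+1-\sqrt{1-\pi}$.

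**Lemma 2.** Reveal the hash bits and their vectors one at a time, in any fixed order. Let $\mathcal F_j$ be the observation after $j$ bits, and let $\pi_j$ be the value of $\pi_v^i$ at that time. Then $\mathbb E\Pi(\pi_j)$ is nondecreasing.

Suppose that bit $j$ belongs to user $i$ and window $v$, and that its conditional probability is $2^{-\ell}$. For $j_1<j\le j_2$ and $j_1\le j'\le j_2$,

$$\mathbb E[\Psi(\ell-1+\pi_{j'})|\mathcal F_{j_1}]\le C\,\mathbb E[\Pi(\pi_{j_2})-\Pi(\pi_{j_1})|\mathcal F_{j_1}].$$

Given $\mathcal F_{j-1}$, the squared bias of this bit has the same mean as $\pi_{j-1}$.

Both lemmas are proved in the Appendix.

### D. Staggering

To *stagger* a stream with spacing $\sigma$ and reach $\mu$, draw a phase $\phi$ uniformly from $\{0,\dots,\sigma-1\}$, common to the users. At time $\tau$, reveal

$$a_t(\tau)=\lceil\mathbb EL_t\rceil+\tau-\phi-\sigma t \tag{1}$$

symbols of window $t$. Enough ballast is first appended to each tick to make these numbers nonnegative at all times considered. Ballast changes neither $\tilde L_t$ nor $D_t$.

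The symbols present at time $-\mu$ are *frozen*: they are placed in the syndrome. The $T$ new symbols at each time $\tau\in(-\mu,\sigma T+\mu]$ form one tick of a new stream, whose load we denote by $\ell(\tau)$.

A time at distance $y$ from $[0,\sigma T]$ is *clear* if the appropriate hypothesis of Lemma 1(c) holds with $\Delta=y/2$. In every application, the two end times will be clear except with negligible probability. Lemma 1(c) then has two consequences:

* The expected number of frozen symbols exceeds their entropy by a negligible amount.
* The final hash recovers the original stream one tick at a time, by choosing the value with posterior probability above $1/2$.

The number of frozen symbols depends on $\phi$ and varies by at most $\sigma T$.

To *trim* to margin $y$, retain only the times in $(-y,\sigma T+y]$. The earlier symbols are conveyed before the retained stream, and the later symbols after it, by separate codes.

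## V. The Recursive Code

### A. Regular Streams

We fix constants $\beta,\beta',A$, in this order, in the proofs below. To *pad* a stream is to append $\lceil\beta'\rho\rceil$ fresh letters to each tick.

A stream is *balanced with amplitude* $\lambda\in[\log^2\rho,\rho^{51}]$ if, for all $t,t'\in[T]$:

* **(B1)** $\ln\mathbb Ee^{\theta(\tilde L_t-\tilde L_{t'})}\le A\rho\theta^2|t-t'|$ for $|\theta|\le1/A$;
* **(B2)** $\mathbb Ee^{(\beta\rho-D_t(S))/A}\le1$ for proper nonempty $S$;
* **(B3)** $\|\tilde L_t\|_r\le\rho\lambda r^4$ for $r\ge2$.

It is *regular* if (B1) also holds on $\{0,\dots,T+1\}$ with $\tilde L_0=\tilde L_{T+1}=0$, and:

* **(B4)** For every fixed $\nu$, with probability at least $1-n^{-\nu}$, there is a function $\psi$ such that, for all $t,t',S$ and all intervals $\mathcal I$ of length at most $\rho$,

$$|\psi(t)-\psi(t')|\le\tfrac\rho2|t-t'|+B\rho^2,\qquad \Big|\sum_{t\in\mathcal I}(\tilde L_t-\psi(t))\Big|\le B\rho^3,\qquad \sum_{t\in\mathcal I}D_t(S)\ge-B\rho^3 .$$

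The constant $B=B(\nu)$ will be the same at every level. We extend $\tilde L$ to $\mathbb Z$ by repeating its end values, which are zero for a regular stream. Then (B1) holds on $\mathbb Z$, and Chernoff's bound gives

$$|\tilde L_t-\tilde L_{t'}|\le\sqrt{\rho|t-t'|\Theta_{t,t'}}+\Theta_{t,t'},\qquad \mathbb Ee^{c\Theta_{t,t'}}\le C. \tag{2}$$

Suppose a regular stream is staggered with spacing $\rho$. By (2) and (B2), a time at distance $y\ge\rho^2/2$ from $[0,\rho T]$ is clear except with probability $CTe^{-cy}$.

Call $\zeta\ge0$ *tame* if $\mathbb Ee^{c\zeta}\le\rho^C$. The letter $\omega$ denotes a variable $1+\zeta/\rho$ with $\zeta$ tame, and we enlarge it finitely often. Then $\Pr(\omega>2)\le e^{-c\rho}$ and $\mathbb Ee^{\sqrt\rho(\omega-1)}\le2$.

We use the following *recentering* fact. Suppose $\mathbb EZ_{\mathbf u}\le\rho^C$ for nonnegative variables indexed by a lattice of fixed dimension. Suppose also that the distance from a random point $\mathbf w$ to a fixed point $\mathbf t$ has each fixed moment bounded by a power of $\rho$. Then

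$$\sup_{\mathbf u}\,(\lg Z_{\mathbf u}-\|\mathbf u-\mathbf w\|_\infty)_+\quad\text{is tame}. \tag{3}$$

To see this, sum the $Z_{\mathbf u}$ with summable polynomial weights centered at $\mathbf t$, and apply Cauchy–Schwarz.

### B. Analysis of One Stagger

Reveal each new tick user by user, in any fixed order. Let $\ell^i(\tau)$ be the conditional information of user $i$'s part, in bits. Thus $\ell=k^{-1}\sum_i\ell^i$.

**Lemma 3.** Stagger a balanced stream with spacing $\rho$ and reach $\mu_*$. For every time $\tau_0$ there is a random integer $w$ with the following properties, where $\bar w$ is $w$ clipped to $[0,T]$.

(i) $|\rho w+\tilde L_w-\tau_0|\le C\rho\omega$ and $\|w-\tau_0/\rho\|_r\le C\lambda r^4$.

(ii) At times within $3\rho$ of $\tau_0$, the classes with $\max_i|u_i-\bar w|\ge y$ have posterior mass at most $q^{-c\rho y^2}$, for every $y\ge C\omega$. If $\omega\le2$, the non-diagonal classes have mass at most $q^{-\rho}$.

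(iii) There is a tame $\xi$ such that, for every interval $\mathcal I$ of times within $\rho$ of $\tau_0$,

$$\Big|\sum_{\tau\in\mathcal I}(\ell^i(\tau)-T+\bar w)\Big|\le C(|\mathcal I|\omega+\xi).$$

(iv) Put $N=\sum_v(1-\pi_v^1(\tau_0))$. Then $|N-T+\bar w|\le C\omega$, and for $|\tau-\tau_0|\le\rho$,

$$\mathbb E\Psi\big(c(\ell^i(\tau)-N)\big)\le C(1+|\tau-\tau_0|)/\rho .$$

Parts (i)–(iii) hold for each fixed phase. The displayed constants and the tameness constants of $\xi$ depend only on $k$.

*Proof.* (i) Let $w$ be the least integer with $\rho(w+1)+\tilde L_{w+1}>\tau_0$, and put $t_0=\lceil\tau_0/\rho\rceil$. By (2) and (3),

$$|\tilde L_t-\tilde L_{t_0}|\le\tfrac\rho2|t-t_0|+\rho\omega\quad\text{for all }t.$$

Hence $|w-t_0|\le C(\omega+|\tilde L_{t_0}|/\rho)$, which proves the moment bound. We may now recenter at $w$ and obtain the same inequality with $w$ in place of $t_0$. The first claim follows.

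(ii) Recentering (B2) gives $D_t\ge\beta\rho-\rho\omega-C_A|t-\bar w|$. Write $y=\max_i|u_i-\bar w|$. Recentering Lemma 1 gives a tame $\xi$ such that

$$\lg Z_{\mathbf u}+F(\mathbf u),\qquad \Lambda-F(\mathbf u),\qquad \Gamma_{\mathbf u}$$

are all at most $\xi+y$, for all classes and all the times considered. We may assume $\xi\le\rho\omega$.

By (1), $F(u)-F(u-1)=\rho u+\tilde L_u-\tau_0+O(\rho)$. Summing and applying Lemma 1(b) gives, for $y\ge1$,

$$F(\mathbf u)-F(\bar w)\ge\frac{\rho y^2}{5k}-C\rho\omega y+\beta\rho\,\mathbb 1\{\mathbf u\text{ non-diagonal}\}. \tag{4}$$

The posterior mass of class $\mathbf u$ is at most $q^{2\xi+y+F(\bar w)-F(\mathbf u)}$. Both claims follow once $\beta=\beta(k)$ is large enough.

(iii) By (4), every minimizer of $F$ is within $C\omega$ of $\bar w$, and $|\Lambda-\min F|\le C(\xi+\omega)$. In one time step, $F(\mathbf u)$ increases by $T-k^{-1}\sum u_i$. So $\min F$ increases by $T-\bar w+O(\omega)$. This proves the claim for the average over users.

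It remains to prove the upper bound for each user, since the lower bounds then follow. Fix $u$. Forecast user $i$'s bits in windows $v\le u$ from one posterior sample taken just before $\mathcal I$, and forecast its other bits as uniform. By (F1),

$$\sum_{\tau\in\mathcal I}\ell^i(\tau)\le|\mathcal I|(T-u)-\log\pi_u^i+\Gamma'_u,\qquad \mathbb E2^{\Gamma'_u}\le1.$$

Recenter $\Gamma'_u$ and take $u=\lfloor\bar w-C\omega\rfloor_+$. For this $u$, (ii) gives $\pi^i_u\ge1/2$.

(iv) The bound on $N$ follows from (ii). Put $h=|\tau-\tau_0|+1$, $\tau_\pm=\tau_0\pm h$, and

$$\Delta_v=\Pi(\pi_v^i(\tau_+))-\Pi(\pi_v^i(\tau_-)).$$

At phase zero, $\sum_v\mathbb E\Pi(\pi^i_v)$ is nondecreasing in time. By (ii), it changes by at most $C$ within distance $3\rho$ of $\tau_0$. The phase is a uniform time shift, so

$$\sum_v\mathbb E\Delta_v\le Ch/\rho. \tag{5}$$

Let $e_v$ be the information of user $i$'s bit in window $v$ at time $\tau$, minus $1-\pi^i_v(\tau_0)$. Lemma 2 and (5) give $\sum_v\mathbb E\Psi(e_v)\le Ch/\rho$.

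We show that only boundedly many $e_v$ matter. Draw an independent posterior sample at time $\tau_-$, and let $\hat w$ be its value of $\bar w$. The sample and the true string are exchangeable, and their relative class is symmetric. Applying (ii) to both gives $|\hat w-\bar w|\le C_1$ except with probability $e^{-c\rho}$. For a suitable $C_2=C_2(k)$, (i) and (ii) therefore give

$$\mathbb E\big[|\Delta_v|\,\mathbb 1\{|v-\hat w|>C_2\}\big]\le\min\{e^{-c\rho},\ \rho^C(1+|v-t_0|)^{-8}\}.$$

Since $\hat w$ is a randomized function of the observation at time $\tau_-$, the conditional form of Lemma 2 applies. It yields $\mathbb E\sum_{|v-\hat w|>C_2}|e_v|\le e^{-c\rho}$.

By the last claim in (ii), $\sum_v|\pi_v^i-\pi_v^1|\le1/\rho$ when $\omega\le2$. So, outside an event of probability $e^{-c\rho}$,

$$|\ell^i(\tau)-N|\le(2C_2+1)\max_v|e_v|+2/\rho.$$

On the exceptional event, use Cauchy–Schwarz and the bound $|\ell^i-N|\le C(\omega+\xi)$ from (iii). ∎

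### C. Merging

Take at most $4\rho^2$ independent regular streams, each with $T$ ticks and amplitude $\lambda$. Stagger each with spacing $\rho$ and reach $\mu_*$. If $T\le\rho^2$, we may also trim to margin $\rho^2$. Concatenate the simultaneous ticks and pad. We call the result the *merge*, and denote its loads by $L'_\tau$.

**Lemma 4.** The merge satisfies (B1) with zero boundary values, (B2) and (B4). Moreover,

$$\tilde L'_\tau=\frac1\rho\sum_{\rm inputs}\tilde L_{\lceil\tau/\rho\rceil}+e_\tau,\qquad \|e_\tau\|_r\le C\rho\sqrt\lambda\,r^3. \tag{6}$$

*Proof.* Consider one input. Let $w,w'$ correspond to times $\tau,\tau'$, and put $j=|\tau-\tau'|/\rho$ and $y=|\tilde L_w-\tilde L_{w'}|/\rho$. Lemma 3(i) gives $|w-w'|\le j+y+C\omega$. From (2) and (3), $y\le\sqrt{|w-w'|\omega}+\omega$. Therefore

$$|\tilde L_w-\tilde L_{w'}|/\rho\le C(\sqrt{j\omega}+\omega). \tag{7}$$

Let $\chi(\tau)$ be $\tau/\rho$ clipped to $[0,T]$. We claim

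$$\bar w=\chi(\tau)-\tilde L_w/\rho+O(\omega). \tag{8}$$

This is immediate from Lemma 3(i) unless $w\in[T]$ and $\tau\notin[0,\rho T]$. If $w\in[T]$ and $\tau<0$, then $|\tilde L_w-\tilde L_0|\le\rho w/2+\rho\omega$ forces $w+|\tau|/\rho=O(\omega)$. The other end is symmetric.

*Proof of (B1).* For $|\theta|\le c(k)$, we show

$$\ln\mathbb Ee^{\theta(\tilde\ell(\tau)-\tilde\ell(\tau'))}\le C(k)\,\theta^2j. \tag{9}$$

For $j\le1$, use Lemma 3(iv) and (F3). For $j>1$, use Lemma 3(iv), (7) and (8). They express the difference as a constant, plus a term bounded by $C\sqrt{j\omega}$, plus a term with a bounded exponential moment. The middle term is sub-Gaussian with variance parameter $Cj$.

At the first retained time, $T-N=O(\omega)$, and Lemma 1(c) gives $\mathbb E(T-N)\le e^{-\rho}$. So Lemma 3(iv) holds there with $T$ in place of $N$. At the last retained time it holds with $0$ in place of $N$. Cauchy–Schwarz extends (9) to the zero boundary values. Summing over inputs and padding letters gives (B1) when $A$ is large in terms of $\beta'$.

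*Proof of (B2).* Reveal the users in $S$ first. The value of $D(S)$ for a new tick is a linear combination of the variables $\ell^i-N$, and its mean is nonnegative. By Lemma 3(iv) and (F3), the inputs together contribute at most $C(k)\rho/A^2\le\rho/A$ to $\ln\mathbb Ee^{-D(S)/A}$. For large $A$, each padding letter contributes at most $-c_0/A$, where $c_0>0$ depends only on $(P,W)$. Choose $\beta'=(\beta+1)/c_0$, and then choose $A$.

*Proof of (B4).* Let $\psi(\tau)$ be the centered sum of $\tilde L_{w(\tau)}/\rho$ over the inputs. A sum of $4\rho^2$ independent tame variables is at most $C_\nu\rho^3$, except with probability $n^{-\nu-3}$. The corresponding sum of the $\omega$'s is then at most $C_\nu\rho^2$.

The right side of (7) is at most $j/16+C\omega$. Summing this bound and its expectation gives the first inequality in (B4). Lemma 3(iii) and (8) give the other two. Take a union bound over times.

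*Proof of (6).* By Lemma 3(iii) and (8), one input contributes the centered version of a variable bounded by

$$|\tilde L_w-\tilde L_{t_0}|/\rho+C(\omega+\xi)\le\sqrt{|w-t_0|\,\omega}+C(\omega+\xi).$$

Its $L^r$ norm is at most $C\sqrt\lambda\,r^{5/2}$. Apply (F2). ∎

### D. Efficient Prediction

A *predictor with horizon* $h$ reads $Y$ and then the ticks in order. After $t$ ticks, it outputs a mixture approximating the conditional law of the next $h$ ticks. If $\epsilon_t$ is the $\|\cdot\|_1$ error of this output, the *error* of the predictor is $\mathbb E\min\{1,\sum_t\epsilon_t\}$.

A stream is *predictable* if, for every fixed $\nu$ and every $h=O(\rho)$, it has a polynomial-time predictor with error at most $n^{-\nu}$.

**Lemma 5.** For every fixed $\nu$ there are $h=O(\rho)$ and $c_\nu$ with the following property. If the inputs have predictors with horizon $h$ and error at most $\epsilon$, then each staggered input and the merge have predictors with horizon $h$ and error at most

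$$\rho^{80}\epsilon+n^{-\nu}.$$

Their outputs have size at most $n^{c_\nu}$. They run each input predictor once, and their additional work is polynomial in $n$ and in the size of its outputs.

*Proof.* Here "almost surely" means except with probability $n^{-\nu'}$, where the constant $\nu'$ is as large as needed. Union bounds over times and classes are therefore harmless.

*Step 1: localization.* Consider one staggered input. By (B4), $\psi$ is within $B\rho^2$ of the $(\rho/2)$-Lipschitz function

$$\psi_0(x)=\min_t\{\psi(t)+\tfrac\rho2|x-t|\}.$$

In Steps 1–3, let $w$ be the real solution of $\rho w+\psi_0(w)=\tau$. By (B3) with $r=\rho^4$, almost surely $|w-\tau/\rho|\le\rho^{69}$.

Take any interval of indices, and let $w^*$ be its integer nearest to $w$. For a class with coordinates in this interval, put $y=\max_i|u_i-w^*|$. By (B4) and Lemma 1(b), almost surely, at all times in $[\tau,\tau+h]$,

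$$F(\mathbf u)-F(w^*)\ge\frac{\rho y^2}{4k}-C_{\nu'}\rho^2(y+\rho)-hy. \tag{10}$$

Choose $h=4h_0$, where $h_0$ is a large constant multiple of $\rho$. For $y\ge h_0$, the right side then exceeds any prescribed multiple of $\log n$. This is where the choice $\rho^3\asymp\log n$ is used.

The *local posterior at $u$* is the law of $U_{(u,u+h]}$ given $Y$, $U_{\le u}$ and the current hashes in windows $(u,u+h]$. By Lemma 1(a) and (10), almost surely it puts all but $n^{-\nu'}$ of its mass on classes with $y<h_0$.

*Step 2: the algorithm.* Maintain a decoded prefix of length $u$, initially zero. At time $\tau$, approximate the local posterior by conditioning the input predictor's mixture. Suppose that $u<\min\{T-h,\tau/\rho+\rho^{70}\}$ and that some value of $U_{(u,u+2h_0]}$ has mass above $1/2$. Such a value can be found bit by bit. Adopt its first tick, pass it to the input predictor, increase $u$, and repeat.

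On stopping, predict the next $h$ new ticks as follows:

* Symbols in windows $v\le u$ are computed from the prefix.
* Symbols in windows $(u,u+h]$ are given their law under the local posterior. We call these the *middle bits*.
* All remaining symbols are declared uniform.

There are at most $kh^2=O(\rho^2)$ middle bits. We store their law as a table of size $n^{o(1)}$, clipped to a probability vector and rounded to $O(\log n)$ digits.

*Step 3: accuracy.* Compare this with a reference algorithm that uses exact local posteriors. It advances if the largest test mass is at least $0.7$, stops if it is below $0.4$, and otherwise follows the approximate decision. The two algorithms make the same moves while all local errors are below $0.1$.

If the true test string has mass at least $0.4$, Step 1 gives $w^*>u+h_0$. The true $U_{u+1}$ then has mass at least $1-n^{-\nu'}$. Given the local observation, the probability that a test value of mass at least $0.4$ has a wrong first tick is at most

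$$2.5\,\mathbb E\big[\mathbb 1\{\text{true test string has mass}\ge0.4\}\,(1-\text{mass of true }U_{u+1})\big].$$

So the reference prefix is almost surely correct. Step 1 also shows that the algorithm advances whenever $w\ge u+3h_0$ and $u<T-h$. In particular, $|u-\tau/\rho|\le2\rho^{70}$.

We must justify ignoring the windows beyond $u+h$. Fix $u<T-h$, put $u_1=u+3h_0$, and condition on $Y$ and $U_{\le u_1}$. Let $a_t=a_t(\tau+h)$. Restrict the law of the remaining ticks to strings for which

$$\Pr(U^1_{\le v_1},\dots,U^k_{\le v_k}\,|\,U_{\le u_1},Y)\prod_i2^{\sum_{u_1<t\le v_i}a_t}\le n^{-\nu'} \tag{11}$$

whenever $\min v_i\ge u_1$ and $\max v_i>u+h$. By (10), the true string almost surely satisfies (11) if the algorithm stops at $u$.

Consider a Fourier character of the hashes after window $u_1$, and let $v_i$ be the last window it uses for user $i$. Under the restricted law, its squared coefficient has mean at most the largest probability appearing in (11). The number of such characters is at most the product in (11). By Parseval's identity, replacing all windows beyond $u+h$ by uniform bits changes the restricted law by at most $((T+1)^kn^{-\nu'})^{1/2}$ in expected norm.

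When the reference algorithm is fed the true prefix, stopping at $u$ depends only on that prefix and on windows up to $u+h$. We may therefore multiply by the stopping indicator and sum over $u$. Since the prefix is almost surely a function of the observation, the reference output has total expected error at most $n^{-\nu-1}$.

Finally, conditioning on the value of a function increases the expected error, truncated at $1$, by at most a constant factor. Each input prediction is used at $O(\rho^{71})$ times. Stop summing when $\sum_t\epsilon_t$ first exceeds $1$, which is a stopping time for the input. The error for one staggered input is then at most $C\rho^{71}\epsilon+Cn^{-\nu-1}$.

*Step 4: a sparse expansion.* Any law $P'$ on a binary string has the expansion

$$P'=\mathrm{Unif}+\sum_b\frac{d_b}2(\mathrm{Unif}_{b0}-\mathrm{Unif}_{b1}),\qquad d_b=P'(b0)-P'(b1),$$

where $\mathrm{Unif}_b$ is uniform on strings with prefix $b$. Put $\mathcal N(P')=1+\sum_b|d_b|^{1-\gamma}$, with $0<\gamma\le1/4$.

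Order the bits of the next $h$ ticks by window. Consider a bit of user $i$ in window $v$. Let $\theta$ be its bias, and let $q^{-\iota}$ be the conditional probability of the preceding new bits. Under the true law, this position contributes

$$\mathbb E[q^{\gamma\iota}|\theta|^{1-\gamma}]\le\big(\mathbb E[q^{4\gamma\iota}\theta^2]\big)^{1/4}\le\big(\mathbb E[(\pi_v^i(\tau)\,q^{2\iota})^{4\gamma}]\big)^{1/4} \tag{12}$$

to $\mathbb E\mathcal N$. The last inequality uses Lemma 2, because the posterior just before this bit is at most $\min\{1,\pi_v^i(\tau)q^\iota\}$.

Return to the $\bar w$ of Lemma 3. The forecast used in its part (iii) gives $\iota\le h(v-\bar w)_++Ch\omega$. With part (ii), this gives $\lg(\pi_v^iq^{2\iota})\le C_\nu\rho\omega$. For a sufficiently small constant $\gamma$, (12) is therefore at most $2^\rho$.

Marginalizing earlier bits cannot increase the contribution of a position. The middle bits almost surely lie among $\rho^{O(1)}$ fixed positions. So their true law has $\mathcal N$ bounded by a variable of mean at most $2^{2\rho}$. These variables are independent across inputs. Since there are at most $4\rho^2$ inputs, almost surely

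$$\prod_{\rm inputs}10\,\mathcal N\le n^{c_1}. \tag{13}$$

*Step 5: multiplying the predictions.* Let $\hat d_b$ be the computed coefficients for one input. Then $e=\sum|\hat d_b-d_b|$ is at most $kh^2$ times its prediction error. Given a tolerance $\eta\ge4e$, delete as many of the smallest coefficients as possible, with total modulus at most $\eta$.

Define $z$ by $z^\gamma=\eta/(4\mathcal N)$, and separate the coefficients according to whether $|d_b|\ge|\hat d_b|/2$. Those with $|\hat d_b|\le z$ have total modulus at most $2z^\gamma\mathcal N+2e\le\eta$, so all are deleted. The remaining ones have

$$\sum|\hat d_b|^{1-\gamma}\le2\mathcal N+2ez^{-\gamma}\le4\mathcal N.$$

The algorithm tries dyadic tolerances from $n^{-\nu'}$ upward. It takes the first for which the product over inputs of $\sum|\text{weight}|^{1-\gamma}$ is at most $n^{c_1}$. By (13), this tolerance is at most $n^{-\nu'}+8\max e$.

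Now multiply the mixtures, discarding weights of modulus below $n^{-(c_1+\nu')/\gamma}$. All factors have weights of modulus at most $1$, so terms can be discarded during the multiplication. Polynomially many terms remain, and the discarded mass is at most $n^{-\nu'}$. The $O(\rho^2)$ padding letters multiply the size by $n^{o(1)}$. Collecting the errors proves the lemma. ∎

### E. Iterating the Merge

**Proposition 1.** Take $m\in[\sqrt n,n]$ independent regular, predictable streams with $T\le\rho^2$ ticks. Suppose $\|\tilde L_t\|_r\le\rho\lambda r^2$ for $r\ge 2$, where $\log^2\rho\le\lambda\le\rho$. For any $x_t\in[-n,n]$, there is a polynomial-time code with excess at most

$$\sum_tx_t+\sqrt{m\lambda}\,(\rho T+\mu_*)\log^9\rho. \tag{14}$$

The probability that it fails while $\sum_{\rm streams}\tilde L_t\le x_t$ for every $t$ is small.

If $T\ge\rho\log\rho$, the term $\mu_*$ may be omitted at an additional excess of $\sqrt n\rho^{-9}$.

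*Proof of the first assertion.* Merge repeatedly until one stream remains, at level $j_*$. Put $\lambda_0=\lambda$. While $\lambda_j<\rho^{50}$, merge in groups of $4\rho^2$ and put $\lambda_{j+1}=2\lambda_j$. Afterwards use groups of $\rho^2$ and put $\lambda_{j+1}=\lambda_j$. One group per level may be incomplete.

Unroll (6). A load at level $l$ is a sum of original loads with weight $\rho^{-l}$ and of level-$j$ errors with weight $\rho^{j-l}$. It has at most $(\rho^{l-j}\lambda_l/\lambda_j)^2$ descendants at level $j$. Applying (F2) separately at each level gives

$$\|\tilde L^{(l)}_t\|_r\le C\sqrt r\,\rho\lambda_l\Big(r^2+C'r^3\sum_j\lambda_j^{-1/2}\Big).$$

The last sum is $o(1)$, because there are at most $\rho^3$ levels. By induction, every level $l$ is regular with amplitude $2C\lambda_l$.

Let level $j$ have $m_j$ streams and $T_j$ ticks. Then $T_j\le C\rho^{j-1}T_1$. For $j<j_*$ we have $\rho^j\sqrt{m_j}\le2\sqrt m\,\lambda/\lambda_j$, and at $j_*$ the same holds with an extra factor $2\rho$.

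Put $r_j=\log T_j+j+\log^2\rho$. By (6) and (F2), except with small probability, the sum of the level-$j$ errors at every tick is at most

$$y_j=C\rho\sqrt{m_j\lambda_j}\;r_j^4.$$

Each tick has exactly $\rho$ successors at the next level, each with weight $1/\rho$. We thus obtain deterministic upper bounds on the centered root loads whose sum is $\sum_tx_t+\sum_jT_jy_j$. Moreover,

$$\sum_jT_jy_j\le CT_1\sqrt{m\lambda}\,\log^8\rho .$$

Indeed, $r_j\le Cj\log^2\rho$ while $\lambda_j$ doubles, and afterwards $r_j\le C\rho^3$ and $\lambda_j\ge\rho^{50}$. By Hoeffding's inequality, the same bound covers the fluctuation of the frozen lengths.

Hash each root tick to its mean load, plus its bound, plus $\rho^4$ symbols, adding ballast if necessary. The last term costs $T_{j_*}\rho^4\le CT_1\sqrt m\,\lambda\rho^{-46}$. This proves (14).

By Lemma 1(c), the root can be decoded one tick at a time. Each level then recovers the level below it. There are at most $1+\log n/(2\log\rho)$ levels, so Lemma 5 amplifies prediction errors by at most $n^{41}$. A sufficiently large fixed $\nu$ suffices. Every predictor is run once, and its output size has a bound independent of the level. The total time is polynomial. ∎

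**Corollary 1.** Take at most $n$ independent predictable streams, each consisting of one symbol. Suppose that their conditional laws have uniformly small expected distance from the uniform law, or from a point mass. They have a polynomial-time code with excess at most $\sqrt n\rho^{-15}$ and small failure probability.

*Proof.* Form $m=\lceil n/\rho^{40}\rceil$ groups of at most $\rho^{40}$ symbols and pad each group. A symbol's load and its values $D(S)$ have bounded exponential moments and differ from constants by a small amount in $L^2$. Hence each group is regular, with $T=1$, $\psi=0$ and $\lambda=\log^2\rho$.

Write each predicted law as its main term plus corrections. The sum of the square roots of the moduli of its weights has mean $1$ plus a small quantity. The multiplication in Step 5 of Lemma 5 shows that the group is predictable. Apply (14) with $x_1=\rho\sqrt m$. ∎

To prove the second assertion of Proposition 1, trim the first staggers to margin $\rho^2$. Then $T_1\le2\rho T$ and $\mu_*\le\rho T_1$, so the preceding bounds still hold. Each stream has at most $\rho^6$ trimmed symbols. By Lemmas 1(c), 2 and 5, Corollary 1 conveys them one position at a time. This completes the proof.

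## VI. Attaining the Dispersion

Proposition 1 needs a threshold for each tick. We now arrange that all the threshold events are governed by the total information density. Fix a large integer $J$, and put $K=\lceil\log^{200}\rho\rceil$. Constants depending on $J$ will not affect the exponent of the running time.

### A. Streams with Nearly Equal Loads

**Proposition 2.** Take $m\in[n/\rho^3,n]$ independent streams with $K$ ticks of $J$ symbols each. Suppose that their conditional laws are computable in polynomial time and that

$$\mathbb E(L_t-L_1)^2+\mathbb ED_t(S)^2\le\rho^{-1.3}\quad\text{for all }t,S. \tag{15}$$

For $|x|\le n$, there is a polynomial-time code with excess at most $Kx+\sqrt m\,K^{15/16}\log^3\rho$. The probability that it fails while $\sum_{\rm streams}\tilde L_1\le x$ is small.

*Proof.* Concatenate the streams in groups of $M_0=\lfloor\rho^2K^{7/4}\rfloor$ and pad. We have $\mathbb Eq^{L_t}\le q^J$. So Hölder's inequality and (15) give $\mathbb E[Z^2e^{|Z|/A}]\le C_J\rho^{-1.17}$ for $Z=L_t-L_{t'}$ and for $Z=D_t(S)$. By (F3), each group is balanced, with amplitude $C_JK^{7/8}$. Apart from padding and ballast, it has $o(\rho^3)$ bits, so its law can be computed exactly.

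Stagger each group with spacing $\rho$ and reach $\mu_*$. Its size and (B2) make the end times clear except with negligible probability. Trim group number $j$ to margin $\rho K+(j\bmod\rho K)$. By (B2) and (B3), the trimmed times are clear except with small probability, so Corollary 1 conveys their symbols.

Next concatenate $M_1=\lfloor\rho^2/K\rfloor$ consecutive staggered groups and pad. The resulting streams have $T=5\rho K$ ticks. We check the hypotheses of Proposition 1.

* **(B1).** Put $j=|\tau-\tau'|/\rho$. A group present at both times contributes at most $C\theta^2Kj$. This follows from Lemma 3(iv) if $j\le1$. For $j>1$, use also $|\bar w-\bar w'|\le C\min\{K,j\}+C\omega$. At most $2\rho/K^2$ groups enter or leave at one time, and each contributes at most $C\theta^2K^2$. The total is $C\rho\theta^2|\tau-\tau'|$, including at the boundary, with $C$ independent of $A$ and $J$.
* **(B2).** The argument of Lemma 4 applies unchanged.
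* **Moments.** By (F2), $\|\tilde L_\tau\|_r\le\rho\lambda r^2$ with $\lambda=C\sqrt K$.
* **(B4) and prediction.** Apart from padding, a tick has at most $\rho^2$ symbols. So (F1) gives (B4) with $\psi=0$. The law of $O(\rho)$ ticks is a computable table of size $2^{O(\rho^3)}$.

It remains to choose the thresholds. For one group, Lemma 3 and (2) show that $\ell(\tau)$ is within $C$ in $L^2$ of

$$K-\operatorname{clip}_{[0,K]}\big((\tau-\tilde L_1)/\rho\big).$$

The padding can be omitted from $\tilde L_1$ in this formula. Therefore

$$\tilde\ell(\tau)=\frac{\tilde L_1}\rho\,\mathbb 1\{0<\tau\le\rho K\}+e(\tau).$$

Here $\|e(\tau)\|_2\le C_JK^{7/8}$ if $\tau/\rho$ is within $K^{15/16}$ of $0$ or $K$, and $\|e(\tau)\|_2\le C$ otherwise.

Apply Rosenthal's inequality with $r=\log^2\rho$ over all groups. Except with small probability, the summed errors and the fluctuations of the final padding lie below deterministic thresholds whose total is

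$$C_J\sqrt{m/M_0}\;\rho K^{15/16+7/8}\log^2\rho\le C_J\sqrt m\,K^{15/16}\log^2\rho.$$

The main terms require thresholds with total $Kx$. The second assertion of Proposition 1 adds

$$C\sqrt{\frac{m\sqrt K}{M_0M_1}}\;\rho^2K\log^9\rho+\sqrt n\rho^{-9}=O(\sqrt m\,K^{7/8}\log^9\rho).$$

The frozen lengths and the trimmed symbols cost less than this. ∎

### B. Dividing the Information Density Equally

**Lemma 6.** There is a stream with $J$ ticks, built from $b=\rho^{2.8+o(1)}$ main letters and $J\rho^2$ further letters, that determines all these letters. Each tick has at most $\rho^6$ symbols. If $L$ is the conditional information of the main letters, then

$$\|\tilde L_t-\tilde L/J\|_2\le2^{-J}\sqrt b,\qquad \Pr(|\tilde L_t|>y\sqrt b)\le Ce^{-cy^2}+\text{small}.$$

The constants $C,c$ do not depend on $J$. Moreover, $\Pr(\min_tD_t<\rho)$ is small.

*Proof.* Use a tree of fixed depth. A node at scale $1$ contains $b_0=\lceil\rho^{2.8}\rceil$ letters. Every higher node has $\lceil\log\rho\rceil$ children. For a large constant $z$, define

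$$R_0=-\lg\Pr(U|Y),\qquad R_j=\Big(\sum_{\rm children}R_{j-1}-c_j\Big)_+ .$$

Here $c_j\ge0$ is the mean of the sum minus $z$ standard deviations, rounded down. Hash the data of every scale-$j$ node to $c_j$ symbols, and reveal the hashes in order of scale.

We first show that $R_j$ approximates the information remaining in a node. At scale $1$, interference gives $D(S)\ge cb_0$, except with exponentially small probability. By Lemma 1, the false candidates that agree with the truth for some user then have exponentially small mass relative to the truth. This persists at higher scales. So Lemma 1(a) shows that each hash has information within $\log^2\rho$ of the minimum of $c_j$ and the information previously remaining, except with small probability. The tree has polylogarithmically many nodes in $\rho$, so the accumulated error is $o(\sqrt b)$.

We next compute the limiting fluctuations. Let $G$ be standard Gaussian, $\kappa=\Phi(-z)$ and $v_0=V/k^2$. Since $\mathbb E(G+z)_-^2\le2\kappa/z^2$,

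$$\operatorname{Cov}(G,(G+z)_+)=1-\kappa,\qquad \operatorname{Var}(G+z)_+\le(1-\kappa)^2+2\kappa/z^2\le1-\kappa.$$

Each $R_j$ is $1$-Lipschitz in the information of each letter. McDiarmid's inequality therefore gives uniform sub-Gaussian tails, and the central limit theorem applies at every scale with convergence of moments. Per letter, the limiting covariance of $R_j$ with $L$ is $v_0(1-\kappa)^j$. Its limiting variance is at most $v_0((1-\kappa)^2+2\kappa/z^2)^j$. Summing over the nodes at scale $j$ gives

$$\limsup_{n\to\infty}\frac1b\Big\|\sum\tilde R_j-(1-\kappa)^j\tilde L\Big\|_2^2\le\frac{2v_0}{z^2}\,j\kappa(1-\kappa)^{j-1}\le\frac{2v_0}{z^2}. \tag{16}$$

This also holds when $v_0=0$.

Choose scales $j_1<\dots<j_{J-1}$ with $|(1-\kappa)^{j_t}-(1-t/J)|\le\kappa$, and put $j_0=0$. For $t<J$, tick $t$ consists of the hashes at scales in $(j_{t-1},j_t]$. Tick $J$ consists of the data themselves. Append $\rho^2$ fresh letters to each tick. Their fluctuations are $O(\rho)=o(\sqrt b)$. For large $z$, (16) gives the first bound, and McDiarmid's inequality gives the second.

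Before the fresh letters are appended, $L\le\sum c_1+\rho^{1.5}$ and $L_t\le\rho^{1.5}$ for $t\ge2$, except with small probability. The scale-$1$ hash of a proper set $S$ of users has conditional probability whose mean, given the data, is at most

$$\sum_{S'\subseteq S}q^{-L(S')-|S\setminus S'|c_1/k}.$$

By interference, this is at most $2^kq^{-|S|c_1/k}$, except with small probability. Thus $D_t\ge-2\rho^{1.5}$ for every $t$. The fresh letters add at least $c\rho^2$, which proves the last claim. ∎

### C. Final Steps

**Proposition 3.** For every $\varepsilon\in(0,1)$, $\eta>0$ and large $n$, there is a code for between $n-\eta\sqrt n$ and $n$ letters with excess at most

$$k^{-1}\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)+\eta\sqrt n$$

and failure probability at most $\varepsilon+\eta$. It runs in time $n^c$, where $c$ depends only on $k,P,W$.

*Proof.* Take $m$ independent copies of the stream in Lemma 6. We choose $m$ at the end, with $mb=(1-o(1))n$. Stagger each copy with reach $\rho^7$ and spacing $\sigma\sim\sqrt b/J^{3/2}$, chosen to be a multiple of $K$. The tick sizes make the end times clear except with negligible probability.

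Trim to margin $\sigma\lceil\log\rho\rceil$. By Lemma 6, the trimmed times are clear except with small probability. Corollary 1 conveys their symbols with total excess $o(\sqrt n)$. All conditional laws here can be computed exactly.

Apply Lemma 2 to each window and average over the phase, using $0\le\Pi\le2$. This gives

$$\mathbb E(\ell(\tau)-\ell(\tau'))^2\le CJ^2|\tau-\tau'|/\sigma. \tag{17}$$

Since $D_t\ge\rho$ except with small probability, Lemma 1 shows that the non-diagonal classes have small expected mass. Hence $\mathbb E|\pi_v^i-\pi_v^1|$ is small. The same use of Lemma 2 then gives $\mathbb ED(S)^2\le C_J/\sigma$ for every new tick.

As $\sigma=\rho^{1.4+o(1)}$, every run of $K$ ticks satisfies (15). Convey these runs successively by Proposition 2. The overheads total

$$O(\sqrt m\,\sigma K^{-1/16}\log^4\rho)=o(\sqrt n).$$

It remains to choose the thresholds. For one copy, write

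$$\tilde\ell(\tau)=\frac{\tilde L}{J\sigma}\,\mathbb 1\{0<\tau\le J\sigma\}+e(\tau). \tag{18}$$

The variable $\tilde L/(J\sigma)$ is sub-Gaussian with variance parameter $CJ$. Except with probability $CJ^44^{-J}$, all the loads satisfy $|\tilde L_t-\tilde L/J|\le\sigma/2$ and the minimizers of $F$ are diagonal. On this event, the increment of $\min F$ is

$$J-\operatorname{clip}_{[0,J]}\big((\tau-\tilde L/J)/\sigma\big)+O(1).$$

Lemma 1(a) also gives $\|\Lambda-\min F\|_2\le C\log J$.

Divide time into blocks $(i\sigma,(i+1)\sigma]$, and let $s_i$ be the maximum of $\|e(\tau)\|_2$ on block $i$. With $y_i=\min\{|i|,|i-J|\}$, we obtain

$$s_i\le C\log J+C\sqrt J\,e^{-cy_i^2/J}. \tag{19}$$

For $y_i\ge J$ we need a bound that decays. By Lemma 6, the times in block $i$ fail to be clear with probability at most

$$Ce^{-cy_i^2/J}+\min\{CJ^44^{-J},\,CJe^{-cy_i^2/J^3}\}+\text{small}\ \le\ Ce^{-c\sqrt{y_i}}+\text{small}.$$

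Lemmas 1(c) and 2 therefore give

$$s_i\le Cy_i^{-4}\qquad(y_i\ge J). \tag{20}$$

Now apply dyadic chaining within a block. At depth $j$ there are at most $2^j$ increments. By (17), each has $L^2$ norm at most $\min\{2s_i,CJ2^{-j/2}\}$. Rosenthal's inequality with $r=20$ gives

$$\Big\|\max_{\tau\text{ in block }i}\Big|\sum_{\rm copies}e(\tau)\Big|\Big\|_{20}\le C\sqrt m\;s_i^{0.9}J^{0.1}+m^{1/4}.$$

Let $t_i$ be this bound multiplied by $(J+|i|)^{0.1}$. By Markov's inequality, all the maxima lie below their $t_i$ except with probability $C/J$. By (19) and (20),

$$\sum_i\sigma t_i\le C\sigma\sqrt m\,J^{1.2}\log J\le C\sqrt n\,J^{-0.3}\log J .$$

Put $x^*=k^{-1}\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)$. For the runs in block $i$, use the threshold

$$\frac{x^*}{J\sigma}\,\mathbb 1\{0\le i<J\}+t_i.$$

By (18), all thresholds are met if the maxima are bounded as above and $\sum_{\rm copies}\tilde L\le x^*$. The last event has probability $1-\varepsilon+o(1)$ by the central limit theorem. If $V=0$, use $x^*=\eta\sqrt n/2$ instead.

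The thresholds contribute $x^*+\sum_i\sigma t_i$ to the excess. By Chebyshev's inequality, the frozen lengths add at most $\sqrt nJ^{-1/4}$, except with probability $CJ^{-1/2}$. A large $J$ gives the stated bounds.

Finally, choose $m$ maximal so that the total number of letters is at most $n$. The group sizes show that the recruited letters number $o(n)$. Increasing $m$ by one adds at most one stream per level to each merge tree. There are at most $\rho^8$ trees, and their tick counts grow geometrically up to at most $\sqrt n\rho^{-40}$. So the number of letters changes by $o(\sqrt n)$, as required. ∎

## VII. Proofs of the Main Theorems

### A. Proof of Theorem 2

A message consists of a *label* of $\lceil4\log n\rceil$ bits and a payload. The label is sent in a preamble of length $\lceil\log^2n\rceil$, using an i.i.d. random codebook. Since $I>0$, two different sets of $k$ labels have expected Bhattacharyya coefficient at most $1-c$ per channel use. A union bound shows that exhaustive maximum likelihood decoding recovers the labels with probability $1-o(1)$, in time $n^{O(k)}$. The labels are distinct with probability $1-o(1)$.

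Use Proposition 3 on the remaining channel uses. All labels share the phases and the hash lengths. Each label $a$ has an independent copy $H_a$ of one user's syndrome map and an independent uniform data vector $z_a$.

A letter has conditional entropy $s-I/k$ in base $q$. Ballast adds equally to the dimension of the data and to their entropy. Thus, unless the excess is too large,

$$\dim\ker H_a\ge\frac1k\big(nI+\sqrt{nV}\,\Phi^{-1}(\varepsilon)\big)-C\eta\sqrt n.$$

Map payloads linearly and injectively into $\ker H_a$. The encoder adds $z_a$ and sends the images of the letters under $\varphi$. The ballast is not sent.

For any fixed messages with distinct labels, the $k$ data vectors are independent and uniform, and independent of the syndrome maps. Once it knows the labels, the decoder knows the syndromes $H_az_a$. Since $W$ is permutation-invariant, it may order the labels arbitrarily. Proposition 3 then recovers the data, and hence the payloads.

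Fix a realization of the code with at most the average error probability. The exponent $c$ does not depend on $\eta$. So we may let $\eta\to0$ slowly and use the continuity of $\Phi^{-1}$ to obtain error probability at most $\varepsilon$. ∎

### B. Achievability Proof of Theorem 1

Use the random code above for the OR channel, without fixing it. Shorten the messages to $dj$ bits, and divide the cube into $2^{dj}$ cells of side $\delta=2^{-j}$. Assign cells to messages by a uniformly random invertible affine map. Query $l$ is the union of the cells whose codeword has a $1$ in position $l$. Any unused positions are filled with Bernoulli($p$) bits chosen independently for each label.

The size of a query is an average of at least $n^4$ independent variables in $[0,1]$, one per label. Each has mean $p+O(n^{-2})$. With probability $1-o(1)$, all query sizes are therefore within $n^{-3/2}$ of $p$. By the Lipschitz assumption, replacing every channel by $Q_p$ changes the error probability by $o(1)$.

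Suppose the targets occupy $t\le k$ distinct cells. Their labels are distinct with probability $1-o(1)$. The preamble identifies these labels and $t$, since different sets of at most $k$ labels have ORs that differ with probability bounded away from zero.

If $t<k$, the decoder simulates $k-t$ further users with fresh labels. Wherever one of them sends a $1$, it replaces the observed answer by a sample from $Q_p(\cdot|1)$. The result has the law of $k$ active users, so the decoder above applies. Output the centers of the $t$ decoded cells. ∎

### C. Converse Proof of Theorem 1

Let $Q_a=Q$. Divide a grid of spacing $3\delta$ into $k$ nearly equal parts, and place one target uniformly in each part. There are at least $c\delta^{-dk}$ configurations, and a successful output identifies the configuration. The noiseless answers thus form a code for $Q$ with average error probability at most $\varepsilon$.

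By [4], [5], the logarithm of the size of such a code is at most

$$nC_Q+\sqrt{nV_Q}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),$$

where $C_Q$ is the capacity and $V_Q$ is the information variance at the unique optimal binary input law. As $p$ varies, $1-(1-p)^k$ covers $(0,1)$. Hence $C_Q=I(p,k)$ and $V_Q=V(p,k)$ at the maximizing $p$. ∎

## VIII. Conclusion

Polynomial time suffices to attain the second-order resolution benchmark for non-adaptive search with any fixed number of targets. The same holds for the sum-rate normal approximation of permutation-invariant multiple access channels with interference and a common codebook.

Three questions remain open. The first is whether the running time can be made nearly linear. The second is whether the remainder can be reduced from $o(\sqrt n)$ to $O(\log n)$. The third is whether the number of targets can grow with $n$.

## Appendix

### A. Proof of Lemma 1

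(a) A candidate of class $\mathbf u$ passes each of user $i$'s hash bits after window $u_i$ independently with probability $1/2$. This gives the first inequality.

For the second, bound the probability of the hash below by the probability of the true prefixes times the conditional probability of the remaining hash bits. The reciprocal of the latter has mean at most the number of values of those bits.

(b) The identity holds with

$$\Gamma_{\mathbf u}=\sum_tL_t(S_t)+\lg\Pr(U^1_{\le u_1},\dots,U^k_{\le u_k}|Y).$$

Define a second law as follows. First draw these prefixes. Then, in order of $t$, draw the rest of tick $t$ from its true law given $U_t^{S_t}$, $U_{<t}$ and $Y$. The ratio of this law to the true law is $q^{\Gamma_{\mathbf u}}$, so its mean is at most $1$.

(c) Let $u_0=T$ in the first case and $u_0=0$ in the second. By (b), every other class satisfies $F(\mathbf u)+\Gamma_{\mathbf u}\ge F(u_0)+\Delta/(2k)$ on $\mathcal E$. Its posterior mass is thus at most

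$$q^{-\Delta/(2k)}\cdot q^{\Lambda-F(u_0)}\cdot Z_{\mathbf u}q^{F(\mathbf u)+\Gamma_{\mathbf u}}.$$

Each of the last two factors has mean at most $1$. Bound the mass by its square root, apply Cauchy–Schwarz, and sum over classes.

In the second case, $F(0)=\sum a_t$ and $\mathbb E[\mathbb 1_{\mathcal E}\,q^{F(0)-\Lambda}]\le1+\eta$. Jensen's inequality gives the bound on $\mathbb E\Lambda$. ∎

### B. Proof of Lemma 2

Given the true $U^i_{\le v}$, the odds $o_j=(1-\pi_j)/\pi_j$ form a supermartingale. So $\pi_j$ is a submartingale, and $\sqrt{1-\pi_j}=\sqrt{o_j/(1+o_j)}$ is a supermartingale. This proves monotonicity. It also gives $\mathbb E(\pi_{j'}-\pi_j)^2\le\mathbb E(\pi_{j'}^2-\pi_j^2)$ for $j\le j'$.

Write $\pi=\pi_{j-1}$. A bit of user $i$ in window $v$ halves the expected odds. By Jensen's inequality, it decreases the mean of $\sqrt{1-\pi}$ by at least $\frac14\mathbb E[\pi\sqrt{1-\pi}]$. Also, $\Psi(x+y)\le C(\Psi(x)+y^2)$ for $|y|\le1$. It therefore suffices to prove, conditionally on $\mathcal F_{j-1}$, that

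$$\mathbb E\Psi(\ell-1+\pi)\le C\,\mathbb E[\pi\sqrt{1-\pi}]. \tag{21}$$

Let $\mu$ be the posterior law of $U^i_{\le v}$. The bias of the bit is $\sum_x\mu(x)(-1)^{\langle g,x\rangle}$. Its mean square is $\sum_x\mu(x)^2=\mathbb E\pi$, which proves the last claim of the lemma.

Write $2^{1-\ell}=1+\pi+\zeta$. Orthogonality of characters gives $\mathbb E\zeta^2=\mathbb E[\pi(1-\pi)]$. On $\{\ell\le2\}$,

$$|\ell-1+\pi|\le C(|\zeta|+\pi(1-\pi)),$$

which gives the required bound on this event.

On $\{\ell>2\}$, we have $\Psi\le C2^{\ell/2}$. This contributes at most $C\,\mathbb E[\sqrt{p_*}\,\mathbb 1\{p_*<1/4\}]$, where $p_*$ is the smaller of the two probabilities of the bit. If $\max\mu\ge1/2$, then $p_*\le1-\max\mu$. Otherwise, Chebyshev's inequality gives $\Pr(p_*<1/4)\le4\sum_x\mu(x)^2$. In both cases the contribution is at most $C\sum_x\mu(x)^2\sqrt{1-\mu(x)}$. This proves (21). ∎
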